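# A short proof of the Borel–Weil theorem for irreducible quantum flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We embed the anti-holomorphic Heckenberger–Kolb one-forms, twisted by any line module $\mathcal E_k$, into the quantum coordinate algebra $\mathcal O_q(G)$. Under this embedding the holomorphic structure of $\mathcal E_k$ is a non-zero multiple of a single Chevalley generator. Holomorphic sections are therefore highest weight vectors, which gives the Borel–Weil theorem of Carotenuto, Díaz García and Ó Buachalla. The proof treats all Lie types and all $k\in\mathbb Z$ at once.

## 1. Previous results and what is new

The Borel–Weil theorem for the Heckenberger–Kolb calculi [HK1, HK2] was proved for the Podleś sphere in [M, KLS], for quantum projective spaces in [KM], and for quantum Grassmannians in [CMO]. Carotenuto, Díaz García and Ó Buachalla proved it for all irreducible quantum flag manifolds [CDO, Theorem 6.1]. Their proof uses:

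- an auxiliary calculus on $\mathcal O_q(G/L_S^{\mathrm s})$, defined by $R$-matrices;
- principal pairs, quantum principal bundles and strong principal connections;
- the uniqueness theorem for covariant connections of [DKOSS];
- a quantum Liouville theorem, and the absence of zero divisors in $\mathcal O_q(G)$;
- multiplicity-freeness and Krämer's case-by-case table of spherical weights.

Two later approaches start from a calculus on the whole quantum group. Ó Buachalla and Somberg [OS] prove a Borel–Weil theorem for the full quantum flag manifolds of type $A$, using coproduct formulas for root vectors and a quantum principal bundle. Tanisaki [T] proves a stronger theorem than that of [CDO]: on irreducible quantum flag manifolds, the Dolbeault cohomology of every equivariant bundle agrees with the derived induction of [APW]. His construction uses the PBW basis, the coideal property and the adjoint Levi invariance of the quantised nilradical.

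**What is new** here is the proof, which uses none of these tools and constructs no auxiliary calculus. We show directly that multiplication gives an injection
$$m:\Omega^{(0,1)}\otimes_{\mathcal O_q(G/L_S)}\mathcal E_k\longrightarrow\mathcal O_q(G),
\qquad\text{with}\qquad m\circ\bar\partial_{\mathcal E_k}=E_xK_x^{-1}\triangleright(\,\cdot\,).$$
The same computation proves existence and uniqueness of the covariant connection. We obtain the full theorem of [CDO], and take only definitions from that paper. We do not treat higher cohomology.

Several ingredients are known. The final highest weight argument is the classical one, and also underlies the versions of the theorem for induced modules [APW, GZ]. It is applied to $k=0$ in [CDO, §4.4], where the idea is credited to E. Wagner. In rank one, describing $\bar\partial$ by one generator is standard [M, KLS]. That $E_x$ generates the tangent space over the Levi subalgebra goes back to [HK1]. The partition of unity in Lemma 2 is the usual device for writing Grassmann connections, as in [HM].

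## 2. Definitions and statement

### The quantum group

Let $\mathfrak g$ be a complex simple Lie algebra, and let $q\in\mathbb C^\times$ not be a root of unity. This includes the real $q\neq0,\pm1$ of [CDO]. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$. The Hopf algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, with
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad
\Delta K_i=K_i\otimes K_i .$$
We write $\varepsilon$ for counits and $\kappa$ for antipodes. A vector has weight $\mu$ if each $K_i$ acts on it by $q^{(\alpha_i,\mu)}$. For dominant $\lambda$, let $V_\lambda$ be the finite-dimensional simple module with highest weight vector $v_\lambda$.

We use two textbook facts [J, Chapter 5 and Proposition 8.20].

**(F1)** The set of weights of $V_\lambda$ is invariant under the Weyl group. The highest and lowest weight spaces are one-dimensional. They are the common kernels of the $E_i$ and of the $F_i$, respectively.

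**(F2)** For a positive root $\beta=\sum n_i\alpha_i$, Lusztig's root vector $E_\beta$ is a linear combination of words in which each $E_i$ occurs $n_i$ times, and $E_{\alpha_i}=E_i$. The same holds with $F$ in place of $E$.

The Hopf algebra $A=\mathcal O_q(G)$ is spanned by the matrix coefficients $c_{f,v}(X)=f(Xv)$ of the modules $V_\lambda$. Thus
$$A=\bigoplus_{\lambda\ \mathrm{dominant}}V_\lambda^*\otimes V_\lambda ,\qquad c_{f,v}\leftrightarrow f\otimes v. \tag{1}$$
The algebra $U$ acts on both sides, by $X\triangleright c_{f,v}=c_{f,Xv}$ and $c_{f,v}\triangleleft X=c_{f\circ X,v}$. Both actions make $A$ a module algebra. Weights in $A$ refer to $\triangleright$ unless stated otherwise, and they add under multiplication.

We call a map of left $A$-comodules *colinear*. Each operator $X\triangleright$ is colinear.

### Line modules

Fix a simple root $\alpha_x$ with coefficient $1$ in the highest root. This is the condition that the flag manifold be *irreducible*. Let $S$ be the set of the other simple roots, and let $\varpi=\varpi_x$ be the fundamental weight at $x$.

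The Hopf subalgebra $L=U_q(\mathfrak l_S)$ is generated by all the $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\ne x$. For $k\in\mathbb Z$, let $\chi_k$ be its character
$$\chi_k(K_x)=q_x^k,\qquad \chi_k(K_j)=1,\qquad \chi_k(E_j)=\chi_k(F_j)=0\qquad(j\neq x).$$
Set
$$\mathcal E_k=\{a\in A: Y\triangleright a=\chi_k(Y)a\ \text{ for all }Y\in L\},\qquad B=\mathcal E_0=\mathcal O_q(G/L_S).$$
Each $\mathcal E_k$ is a left subcomodule of $A$, its elements have weight $k\varpi$, and $\mathcal E_k\mathcal E_l\subseteq\mathcal E_{k+l}$.

In [CDO, §5], $\mathcal E_k$ is the degree $k$ part of the algebra of invariants of the $E_j,F_j,K_j$ with $j\neq x$. The grading there gives the generators $z_i,\bar z_i$ degrees $\pm1$. The automorphism $K_x\triangleright$ scales these generators by $q_x^{\pm1}$, so the two definitions agree.

### The calculus and its connections

Let $\Phi$ be the set of positive roots involving $\alpha_x$. By irreducibility, each involves it with coefficient exactly $1$.

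The Heckenberger–Kolb calculus $\Omega=\Omega^{(0,1)}$ is the covariant first-order calculus over $B$ whose tangent space is spanned by the $E_\beta$, $\beta\in\Phi$ [CDO, §§4.1, 4.3]. In coordinates, this means
$$\bar\partial b=(E_\beta\triangleright b)_{\beta\in\Phi},\qquad
\Omega=\operatorname{span}\{b'\,\bar\partial b: b,b'\in B\}\subseteq A^{\Phi}.$$
The left $B$-action and the left $A$-coaction are componentwise. The right $B$-action is determined by the Leibniz rule, $(\bar\partial b)c=\bar\partial(bc)-b\,\bar\partial c$.

A *covariant connection* on $\mathcal E_k$ is a colinear map $\nabla:\mathcal E_k\to\Omega\otimes_B\mathcal E_k$ such that
$$\nabla(be)=\bar\partial b\otimes e+b\nabla e\qquad(b\in B,\ e\in\mathcal E_k).$$
The holomorphic structure $\bar\partial_{\mathcal E_k}$ of [CDO, DKOSS] is such a connection. Its flatness will play no role.

**Theorem.** *For every $k\in\mathbb Z$, the module $\mathcal E_k$ has exactly one covariant connection. Its kernel is*
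$$H^0(\mathcal E_k)=
\begin{cases}
\{c_{f,v_{k\varpi}}: f\in V_{k\varpi}^*\},& k\ge0,\\[2pt]
0,&k<0.
\end{cases}$$
*For $k\ge0$ this is an irreducible right $U$-module of highest weight $k\varpi$. It is generated by any of its non-zero elements. In particular, it equals $z^k\triangleleft U$, where $z=c_{f,v_\varpi}$ with $f(v_\varpi)=1$.*

The highest weight here is read from the right action of the $K_i$, for which $V_{k\varpi}^*$ has the same weights as $V_{k\varpi}$. If the antipode is used to make it a left module, it has lowest weight $-k\varpi$ and highest weight $-w_0(k\varpi)$.

## 3. Proof

Define $D:A\to A$ by $Da=E_xK_x^{-1}\triangleright a$. This map is colinear and raises weights by $\alpha_x$. Since
$$\Delta(E_xK_x^{-1})=E_xK_x^{-1}\otimes1+K_x^{-1}\otimes E_xK_x^{-1}$$
and $K_x$ fixes $B$, we have
$$D(ba)=(Db)\,a+b\,Da\qquad(b\in B,\ a\in A). \tag{2}$$

### Step 1. A form is determined by one coordinate

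**Lemma 1.** *The projection $p:\Omega\to A$ onto the coordinate $\alpha_x$ is an injective colinear map of $B$-bimodules, and $p(\bar\partial b)=Db$.*

*Proof.* By definition, $p$ is colinear and left $B$-linear, and $p(\bar\partial b)=E_x\triangleright b=Db$. It is right $B$-linear because, by (2),
$$p\big((\bar\partial b)c\big)=D(bc)-b\,Dc=(Db)c.$$

Let $\beta\in\Phi$. By (F2), each word in $E_\beta$ contains $E_x$ exactly once. A word whose rightmost letter is not $E_x$ kills $B$. Hence there is $Y_\beta\in L$ such that
$$E_\beta\triangleright b=Y_\beta\triangleright Db\qquad\text{for all }b\in B.$$
The operator $Y_\beta\triangleright$ is left $B$-linear, since $L$ is a Hopf subalgebra acting trivially on $B$. So the $\beta$-coordinate of any $\omega\in\Omega$ is $Y_\beta\triangleright p(\omega)$, and $p$ is injective. ∎

### Step 2. A partition of unity

Fix $k\in\mathbb Z$.

**Lemma 2.** *There are finitely many $s_i\in\mathcal E_k$ and $t_i\in\mathcal E_{-k}$ such that $\sum_i t_is_i=1$, and such that $\sum_i t_i\,\phi(s_i)\in\mathbb C1$ for every colinear map $\phi:\mathcal E_k\to A$.*

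*Proof.* Let $V$ be the finite-dimensional simple module with highest weight $k\varpi$ if $k\geq0$, and with lowest weight $k\varpi$ if $k<0$. Choose a weight basis $(v_i)$ with $v_1$ of weight $k\varpi$, and let $(f_i)$ be the dual basis.

For $j\ne x$, the $j$-th simple reflection exchanges $k\varpi+\alpha_j$ and $k\varpi-\alpha_j$. One of these is not a weight of $V$, so by (F1) neither is. Thus $E_j$ and $F_j$ kill $v_1$, and their images lie in $\ker f_1$. Consequently
$$Yv_1=\chi_k(Y)v_1,\qquad f_1\circ Y=\chi_k(Y)f_1\qquad(Y\in L).$$

Put
$$u_{ij}=c_{f_i,v_j},\qquad s_i=u_{i1},\qquad t_i=\kappa(u_{1i}).$$
Then $s_i\in\mathcal E_k$. Also $t_i\in\mathcal E_{-k}$, because $\chi_k\circ\kappa=\chi_{-k}$ gives, for $X\in U$ and $Y\in L$,
$$(Y\triangleright t_i)(X)=t_i(XY)=f_1\big(\kappa(Y)\kappa(X)v_i\big)=\chi_{-k}(Y)\,t_i(X).$$

The antipode axiom says that $\sum_it_iu_{ij}=\delta_{1j}$. In particular, $\sum_it_is_i=1$.

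If $\phi$ is colinear, then $\Delta\phi(s_i)=\sum_ju_{ij}\otimes\phi(s_j)$. Applying $\mathrm{id}\otimes\varepsilon$ gives $\phi(s_i)=\sum_ju_{ij}\,\varepsilon(\phi(s_j))$. Hence $\sum_it_i\phi(s_i)=\varepsilon(\phi(s_1))\,1$. ∎

### Step 3. The connection is $D$

By Lemma 1, there is a well-defined colinear, left $B$-linear map
$$m:\Omega\otimes_B\mathcal E_k\to A,\qquad m(\omega\otimes e)=p(\omega)\,e .$$
Its values are sums of elements $b'(Db)e$, so they have weight $k\varpi+\alpha_x$.

**Lemma 3.** *The map $m$ is injective. There is exactly one covariant connection $\nabla$ on $\mathcal E_k$, and it satisfies $m\circ\nabla=D|_{\mathcal E_k}$.*

*Proof.* Every $e\in\mathcal E_k$ can be written as $e=\sum_i(et_i)s_i$, with $et_i\in B$. Therefore
$$\omega\otimes e=\sum_i\omega\cdot(et_i)\otimes s_i,\qquad\text{where}\quad p\big(\omega\cdot(et_i)\big)=m(\omega\otimes e)\,t_i .$$
By linearity and the injectivity of $p$, every $\xi\in\Omega\otimes_B\mathcal E_k$ satisfies $\xi=\sum_ip^{-1}\big(m(\xi)t_i\big)\otimes s_i$. So $m$ is injective.

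Now let $\phi$ be either $D|_{\mathcal E_k}$, or $m\circ\nabla$ for some covariant connection $\nabla$. In both cases $\phi$ is colinear, raises weights by $\alpha_x$, and satisfies $\phi(be)=(Db)e+b\,\phi(e)$. Hence
$$\phi(e)=\sum_i\phi\big((et_i)s_i\big)=\sum_iD(et_i)\,s_i+e\sum_it_i\,\phi(s_i).$$
The element $\sum_it_i\phi(s_i)$ is a scalar by Lemma 2, and it has weight $\alpha_x\ne0$. So it vanishes, and
$$\phi(e)=m\Big(\sum_i\bar\partial(et_i)\otimes s_i\Big). \tag{3}$$

Taking $\phi=D|_{\mathcal E_k}$ in (3) shows that $D(\mathcal E_k)$ lies in the image of $m$. So $m^{-1}\circ D|_{\mathcal E_k}$ is defined. It is colinear, and it is a connection by (2).

The right side of (3) does not depend on $\phi$. So every covariant connection satisfies $m\circ\nabla=D|_{\mathcal E_k}$, and this determines $\nabla$. ∎

### Step 4. The kernel

On $\mathcal E_k$ we have $De=q_x^{-k}E_x\triangleright e$. Lemma 3 therefore gives
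$$H^0(\mathcal E_k)=\{e\in\mathcal E_k: E_x\triangleright e=0\}. \tag{4}$$
The $E_j$ with $j\ne x$ already kill $\mathcal E_k$. So every element of $H^0(\mathcal E_k)$ has weight $k\varpi$ and is killed by all the $E_i$.

By (1) and (F1), the common kernel of the $E_i$ on $A$ is $\bigoplus_\lambda V_\lambda^*\otimes v_\lambda$. The summand indexed by the dominant weight $\lambda$ has weight $\lambda$.

If $k<0$, then $k\varpi$ is not dominant, so $H^0(\mathcal E_k)=0$.

If $k\ge0$, then $H^0(\mathcal E_k)\subseteq V_{k\varpi}^*\otimes v_{k\varpi}$. The latter space is spanned by the elements $s_i$ of Lemma 2, which lie in $\mathcal E_k$ and are killed by $E_x$. So equality holds. As a right $U$-module this space is $V_{k\varpi}^*$, which is irreducible of highest weight $k\varpi$.

Finally, $z^k$ lies in $\mathcal E_k$ and is killed by $E_x$, because the kernel of $E_x\triangleright$ is a subalgebra. It is non-zero because $\varepsilon(z^k)=1$. This proves the theorem. ∎

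## 4. The companion results

The other results of [CDO] on holomorphic sections follow at once.

**Liouville's theorem.** The case $k=0$ says that $\ker(\bar\partial:B\to\Omega)=\mathbb C1$.

**The homogeneous coordinate ring.** By definition, $S_q[G/L_S]$ is the subalgebra of $A$ generated by the $c_{f,v_\varpi}$, that is, by $H^0(\mathcal E_1)$. By (4), products of $k$ such elements lie in $H^0(\mathcal E_k)$. They span a right $U$-submodule containing $z^k$, so they span $H^0(\mathcal E_k)$. Hence
$$S_q[G/L_S]=\bigoplus_{k\ge0}H^0(\mathcal E_k).$$

**The opposite complex structure.** The calculus $\Omega^{(1,0)}$ is defined with $F_\beta$ in place of $E_\beta$. Take $D=F_x\triangleright$, which satisfies (2) and shifts weights by $-\alpha_x$. Steps 1–3 hold with these substitutions. The kernel of the unique covariant connection on $\mathcal E_k$ is then $\{e\in\mathcal E_k:F_x\triangleright e=0\}$.

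Apply Step 4 with lowest weight vectors. For $k>0$, the kernel on $\mathcal E_k$ is zero. The kernel on $\mathcal E_{-k}$ is $V_{-w_0(k\varpi)}^*\otimes v$, where $v$ is a lowest weight vector, and it is irreducible of highest weight $-w_0(k\varpi)$. This is the opposite Borel–Weil theorem of [CDO, §6.3].
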